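# All-microwave controlled-Z gate with complete first-order heralding of transmon-coupler errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven fixed-frequency transmon coupler can entangle two data transmons while leaving little residual interaction. In the coupler-assisted-swap and transmon-induced phase gates, however, the gate rate is of second order in the qubit–coupler coupling, and some coupler decoherence reaches the data unnoticed. Here we propose a controlled-Z gate for the same circuit, based on paired red and blue sidebands, whose rate is of first order. We solve its effective Hamiltonian exactly, including the always-on dispersive shifts. For arbitrary pulse envelopes, every first-order relaxation, heating or dephasing error of the coupler is either harmless or heralded by a final coupler measurement. We prove that no pulse shaping gives the transmon-induced phase gate this property, and that the new gate can exceed that gate's speed limit. All results are analytical.

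---

Errors in entangling gates account for much of the overhead of quantum error correction. Their cost depends on whether they are noticed: an error at a known location, called an erasure, is far easier to correct than a hidden one [1,2]. A good gate should therefore be fast and should report its own failures.

Fixed-frequency transmons [3] need no flux control, but their static couplings tie the gate speed to a residual ZZ interaction. Shirai *et al.* eased this constraint with the coupler-assisted swap (CAS), which is activated by driving a third transmon [4]. Their controlled-Z (CZ) gate reached a fidelity of 97.8% in 504 ns and was limited mainly by the coupler's coherence. The later transmon-induced phase (TIP) gate reached 99.7% in 140 ns in the same type of circuit, and a coupler measurement detected about 45% of the two-qubit Clifford error [5]. Glezer Moshe *et al.* recently demonstrated a 120-ns gate through a dispersively coupled mediator [6]. The speed of each of these gates is set by an interaction of second order in the couplings, and none heralds all first-order coupler errors.

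In this work, we remove both restrictions with what we call the paired-sideband (PSB) gate. Its rate is of first order in the couplings and does not involve the detuning between the data qubits. Throughout the gate, the coupler population is independent of the data state. As a result, the unheralded error caused by the coupler is quadratic in its decoherence rates.

The closest precedent is the gate of Tsunoda *et al.* for cavity qubits, which detects all first-order ancilla errors [7]. We take from that work and Ref. [8] the idea of reserving the first excited state as a flag. That gate needs an additional beamsplitter between the data modes, and its speed is set by a dispersive shift. In later work, shaped pulses cancel this shift to first order during ancilla rotations [9]. Our other ingredients are also known: the four-wave-mixing sideband [10], the pairing of red and blue sidebands [11], the three-pulse synthesis of a three-spin rotation [12], and the free-fermion solution of anticommuting Pauli chains [13]. What is new, to our knowledge, is that the sidebands and the unwanted dispersive shifts together form such a chain. This makes both the gate and its heralding exact without requiring the shifts to be negligible.

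We consider data transmons Q₁ and Q₂ and a coupler transmon Q$_c$, described by ($\hbar=1$)

$$
H=\sum_{i=1,2,c}H_i+\sum_{i=1,2}g_{ic}N_iN_c+g_{12}N_1N_2 . \tag{1}
$$

Here $H_i$ is a transmon Hamiltonian with frequency $\omega_i$ and anharmonicity $\alpha_i$, and $N_i$ is its charge operator, normalized by $|\langle1|N_i|0\rangle|=1$. In the rotating-wave approximation, Eq. (1) reduces to the model of Ref. [4]. We assume $|g_{ic}|\ll|\Delta_{ic}|$, where $\Delta_{ic}=\omega_i-\omega_c$, and count $g_{12}$ as second order.

Let $E_k$ be the coupler energies, with $E_0=0$. A tone $\Omega_d\cos(\omega_dt+\phi)N_c$ at $\omega_d=E_2-\omega_i$ drives the red sideband $|1\rangle_i|0\rangle_c\leftrightarrow|0\rangle_i|2\rangle_c$. A tone at $E_2+\omega_i$ drives the blue sideband $|0\rangle_i|0\rangle_c\leftrightarrow|1\rangle_i|2\rangle_c$. Their Rabi frequencies are $g_{ic}\Omega_dF(\omega_i)$ and $g_{ic}\Omega_dF(-\omega_i)$, respectively, with

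$$
F(\nu)=\sum_k\langle2|N_c|k\rangle\langle k|N_c|0\rangle\left[\frac1{\nu-E_k}+\frac1{E_2-\nu-E_k}\right]. \tag{2}
$$

We drive both sidebands of one data qubit at a time, at a common Rabi frequency $\Omega_i(t)$. We also allow a resonant drive of Rabi frequency $h_i(t)$ on Q$_i$. Let $X_i,Y_i,Z_i$ be the Pauli operators of the data qubits, and let $\tau_x,\tau_y,\tau_z$ be those of the coupler levels $\{|0\rangle,|2\rangle\}$. With suitable tone phases, the effective Hamiltonian is [see Supplemental Material]

$$
H_{\rm eff}=\tfrac12\Big[h_2X_2+\tfrac{\chi_2}{2}Z_2\tau_z+\Omega_1X_1\tau_x+\Omega_2X_2\tau_y+\tfrac{\chi_1}{2}Z_1\tau_z+h_1X_1\Big], \tag{3}
$$

where $\chi_i$ is the dispersive shift between Q$_i$ and $|2\rangle_c$. Equation (3) is a perturbative model of the same kind as those used to design the CAS and TIP gates. Our results on the PSB gate are proved within it.

We first describe the heralding. Let $U(t)$ be the propagator of Eq. (3). For any time dependence of the six coefficients, there is a real number $z(t)$ such that

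$$
{}_c\langle0|U^\dagger(t)\,\tau_z\,U(t)|0\rangle_c=z(t)\,\mathbb 1 , \tag{4}
$$

where $\mathbb 1$ is the identity on the data qubits. The coupler becomes entangled with the data, yet its population carries no information about them.

Now let the coupler undergo relaxation, heating and dephasing, with Lindblad operators $L_\mu$ that change its level by at most one. After a gate of duration $T$, we measure the coupler and declare an erasure unless the outcome is 0. The *unheralded error* $\varepsilon$ is the probability that the outcome is 0 while the data are orthogonal to the ideal output. For every pure input, including one entangled with other qubits, Eq. (4) implies

$$
\varepsilon\le\lambda^2,\qquad \lambda=\int_0^T\Big\|\sum_\mu L_\mu^\dagger L_\mu\Big\|\,dt . \tag{5}
$$

The erasure probability is at most $\lambda$. Similarly, an arbitrary error $\delta(t)$ in the frequency $E_2$ causes, by itself, $\varepsilon\le(\int|\delta|\,dt)^4/64$. This covers slow charge noise and a mistracked ac Stark shift of the coupler.

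We next construct the gate. Choose any $\Omega>\max_i|\chi_i|/2$ and define

$$
t(\chi)=\frac{\arccos(-\chi^2/4\Omega^2)}{\sqrt{\Omega^2+\chi^2/4}},\qquad t_a=t(\chi_2),\qquad t_b=t(\chi_1). \tag{6}
$$

The gate consists of three square pulses, with all unlisted drives off:

1. $\Omega_1=\Omega$ for a time $t_a$.
2. $\Omega_2=\Omega$ and $h_2=\sqrt{K^2-\chi_2^2/4}$ for a time $t_b$.
3. $\Omega_1=-\Omega$ for a time $t_a$.

The drive $h_2$ acts as an echo for $\chi_2$. The constant $K$ is the unique root in $[\pi/t_b,2\pi/t_b)$ of

$$
K\cot(Kt_b/2)=-\sqrt{\Omega^2-\chi_2^2/4}. \tag{7}
$$

The coupler returns exactly to $|0\rangle$, and the data undergo

$$
V=D\,e^{i\pi X_1X_2/4}\,e^{-i\vartheta X_2/2}\,D , \tag{8}
$$

where $D$ is a product of $Z$ rotations and $\vartheta$ is a known angle. This is a CZ gate up to single-qubit gates. Its duration $T=2t_a+t_b$ satisfies

$$
\frac{3\pi}{2\Omega}\le T\le\frac{3\pi}{\sqrt2\,\Omega}. \tag{9}
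$$

The two dispersive shifts need not be equal, and either may vanish.

For comparison, let $\bar\varepsilon$ be the first-order unheralded error averaged over inputs. Coupler relaxation at rate $\Gamma_c$ gives the CAS gate $\bar\varepsilon=\Gamma_cT/10$. The TIP gate heralds relaxation but only part of the dephasing. Let $\chi$ be the dispersive shift that it uses, and let $\kappa_c$ be the pure dephasing rate of the coupler's 0–2 coherence. For *any* amplitude and frequency modulation of the TIP pulse,

$$
T\ge\frac{\pi}{|\chi|},\qquad \bar\varepsilon\ge\frac{8\kappa_c}{5\chi^2T}. \tag{10}
$$

The PSB gate is subject to neither bound.

Table I gives an example with $|\chi|/2\pi=|\chi_{1,2}|/2\pi=10$ MHz. This is the shift calculated for the dispersively coupled qubit of Ref. [5]. The square TIP pulse has sideband rate $\sqrt3|\chi|/2$ and lasts $2\pi/|\chi|$. At that same rate per tone, Eqs. (6) and (7) give $K=2|\chi|$ and $T=3\arccos(-1/3)/|\chi|\simeq5.73/|\chi|$. The PSB gate is then slightly shorter, and its unheralded coupler error is more than ten times smaller. At twice the rate, it is shorter than any TIP pulse can be.

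**Table I.** Analytical values for square pulses in the effective models. The coupler has a $2\to1$ lifetime of 32 μs, a $1\to0$ lifetime of 42 μs and $\kappa_c^{-1}=44$ μs, comparable to Ref. [5]. The data qubits have $T_1=T_2=100$ μs. Pulse edges, surrounding single-qubit gates and readout are excluded.

| | TIP | PSB | PSB |
|---|---|---|---|
| Sideband rate $\Omega/2\pi$ | 8.7 MHz | 8.7 MHz | 17.3 MHz |
| Duration | 100 ns | 91 ns | 44 ns |
| Mean time spent in coupler level 2 | 19 ns | 27 ns | 13 ns |
| Unheralded error from the coupler | $1.9\times10^{-4}$ | $\le1.6\times10^{-5}$ | $\le3.5\times10^{-6}$ |
| Unheralded error from the data qubits | $8.9\times10^{-4}$ | $\le8.6\times10^{-4}$ | $\le4.1\times10^{-4}$ |

The first-order rate also changes the trade-off with the residual interaction $\xi_{ZZ}$. Fix the frequencies and tone amplitudes, and reduce the couplings with $g_{12}\propto g_{1c}g_{2c}$. Away from its zeros, $\xi_{ZZ}\propto g_{1c}^2g_{2c}^2$. The CAS gate needs $g_{1c}g_{2c}\propto1/T$, the TIP gate needs $g_{1c}^2\propto g_{2c}\propto1/T$, and the PSB gate needs $g_{1c}\propto g_{2c}\propto1/T$. Hence

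$$
\xi_{ZZ}\propto T^{-2}\ \text{(CAS)},\qquad T^{-3}\ \text{(TIP)},\qquad T^{-4}\ \text{(PSB)}. \tag{11}
$$

A chain of ordinary qubit–coupler gates shares the last exponent, but does not in general satisfy Eq. (4).

Finally, we discuss the costs and the limits of the model. The main cost is the blue tone. For the qubit just mentioned, Eq. (2) gives $\Omega/2\pi=8.7$ MHz with a red tone of amplitude 0.40 GHz at 6.7 GHz and a blue tone of amplitude 1.6 GHz at 15.6 GHz. The Supplemental Material gives an approximate version that needs no blue tone.

Equation (3) omits corrections of relative order $(g_{ic}/\Delta)^2$, $\Omega/\Delta$ and $h_2/\alpha_2$, where $\Delta$ is the detuning of the nearest unwanted transition. In a device they will require calibration, especially for the last column of Table I. The tones also let the environment induce direct $0\leftrightarrow2$ jumps, which lie outside Eq. (5). For a flat noise spectrum, a golden-rule estimate of this first-order remainder is $\Gamma_cT(\Omega/2g_{ic})^2$, or $(1\text{–}2)\times10^{-5}$ in our example. A readout that misses an excited coupler with probability $q$ adds at most $q\lambda$. We have performed no experiment or simulation, and Table I is not a prediction of device fidelity.

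To conclude, paired sidebands give an exactly solvable CZ gate in the three-transmon circuit. At the level of the effective models, the gate has no dispersive speed limit and leaves no first-order coupler error unheralded. Its leading hidden errors come from the data qubits and decrease as the gate is made faster.

---

# Supplemental Material

## Derivation of the effective Hamiltonian

A sideband transition takes the coupler from 0 to 2 in two steps. In one step the coupler receives energy $\nu=\pm\omega_i$ from Q$_i$ through $g_{ic}N_iN_c$. In the other it receives $E_2-\nu$ from the tone through $\Omega_dN_c/2$. For intermediate level $k$, the two orderings have energy denominators $\nu-E_k$ and $E_2-\nu-E_k$. The second-order matrix element is therefore $g_{ic}\Omega_dF(\nu)/2$, which gives Eq. (2).

When the red and blue rates are equal, the two terms add to

$$
\tfrac12\Omega_iX_i\left(e^{i\theta_i}|2\rangle\langle0|_c+\text{h.c.}\right).
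$$

The two tone phases fix the data axis and $\theta_i$ independently. We choose $\theta_1=0$ and $\theta_2=\pi/2$.

The exchange coupling shifts $|q\rangle_i|n\rangle_c$ at second order by

$$
g_{ic}^2\left[\frac{q(n+1)}{\Delta_{ic}+(q-1)\alpha_i-n\alpha_c}-\frac{(q+1)n}{\Delta_{ic}+q\alpha_i-(n-1)\alpha_c}\right].
$$

For $q\in\{0,1\}$ and $n\in\{0,2\}$, the conditional part is $\chi_i(1-Z_i)(1-\tau_z)/4$, where, as in Ref. [5],

$$
\chi_i\simeq g_{ic}^2\left[\frac3{\Delta_{ic}-2\alpha_c}+\frac2{\Delta_{ic}-\alpha_c}-\frac4{\Delta_{ic}+\alpha_i-\alpha_c}-\frac1{\Delta_{ic}}\right]. \tag{S1}
$$

We absorb the terms linear in $Z_i$ or $\tau_z$, including the ac Stark shifts, into the rotating frame. The drive frequencies follow this frame. This yields Eq. (3). The remaining levels are off resonance, and we assume that there are no accidental multiphoton resonances with them.

Higher orders in the tone amplitudes do not change the form of Eq. (3). Absorbing a net $m$ red and $n$ blue photons supplies the energy $(m+n)E_2+(n-m)\omega_i$. Since $m+n$ and $n-m$ have the same parity, a resonant term is either diagonal or flips both Q$_i$ and the coupler. Any dependence on the other data qubit Q$_j$ costs a further factor $g_{jc}^2$. Through second order in the couplings, stronger tones therefore only renormalize the frame, the sideband rates and the $\chi_i$.

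To evaluate $F$, take $H_c=\omega_ca^\dagger a+\alpha_cx^4/12$ with $x=a+a^\dagger$. Then

$$
N_c=\frac{i[H_c,x]}{\omega_c},\qquad [H_c,[H_c,x]]=\omega_c^2x+\tfrac23\omega_c\alpha_cx^3 .
$$

The $(3,0)$ element of the second relation gives $\langle3|x|0\rangle\simeq\sqrt6\,\alpha_c/12\omega_c$. Up to a common sign, the leading products in Eq. (2) are thus $\sqrt2$ for $k=1$ and $-3\sqrt2\,\alpha_c/4\omega_c$ for $k=3$.

Reference [5] reports $(\omega_1,\alpha_1,\omega_c,\alpha_c,g_{1c})/2\pi=(4464,-225,5746,-314,63)$ MHz. With $E_k=k\omega_c+k(k-1)\alpha_c/2$, these values give

$$
\chi_1/2\pi\simeq-10\ \text{MHz},\qquad g_{1c}F(\omega_1)\simeq0.022,\qquad g_{1c}F(-\omega_1)\simeq-0.0055 .
$$

A bath coupled to $N_c$ can take the place of Q$_i$ in a sideband process. The corresponding matrix element is $\Omega_dF/2=\Omega/2g_{ic}$, which gives the golden-rule estimate in the main text.

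## Population of the coupler

Write Eq. (3) as $H_{\rm eff}=\frac12\sum_{k=1}^6c_k(t)P_k$, with

$$
(P_1,\dots,P_6)=(X_2,\ Z_2\tau_z,\ X_1\tau_x,\ X_2\tau_y,\ Z_1\tau_z,\ X_1).
$$

The operators $P_k$ and $P_l$ anticommute if $|k-l|=1$ and commute otherwise. Define

$$
(\gamma_1,\dots,\gamma_7)=(X_1Y_2\tau_x,\ X_1Z_2\tau_x,\ X_1\tau_y,\ \tau_z,\ X_2\tau_x,\ Z_1X_2\tau_y,\ -Y_1X_2\tau_y). \tag{S2}
$$

Direct multiplication shows that the $\gamma_k$ anticommute pairwise and that $P_k=-i\gamma_k\gamma_{k+1}$. Hence

$$
[P_k,\gamma_k]=2i\gamma_{k+1},\qquad[P_k,\gamma_{k+1}]=-2i\gamma_k ,
$$

and $P_k$ commutes with every other $\gamma_j$. It follows that $U\gamma_jU^\dagger=\sum_kR_{kj}\gamma_k$, where $R(0)$ is the identity and

$$
\dot R_{kj}=c_{k-1}R_{k-1,j}-c_kR_{k+1,j},\qquad c_0=c_7=0 . \tag{S3}
$$

The generator is real and antisymmetric, so $R$ is orthogonal. Therefore $U^\dagger\tau_zU=\sum_jR_{4j}\gamma_j$. Every $\gamma_j$ except $\gamma_4$ contains $\tau_x$ or $\tau_y$, and so vanishes between ${}_c\langle0|$ and $|0\rangle_c$. This proves Eq. (4), with $z=R_{44}$.

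## Derivation of the gate

Let $A$ and $B$ be anticommuting Pauli operators. For $|d|<\Omega$, put

$$
W=\sqrt{\Omega^2+d^2},\qquad t=\frac2W\arcsin\frac{W}{\sqrt2\,\Omega},\qquad\varphi=\arcsin\frac d\Omega .
$$

Then

$$
e^{-it(\Omega A+dB)/2}=e^{-i\varphi B/2}e^{-i\pi A/4}e^{-i\varphi B/2}, \tag{S4}
$$

because both sides equal $(\cos\varphi-iA-i\sin\varphi\,B)/\sqrt2$. For $d=\chi/2$, this $t$ is the $t(\chi)$ of Eq. (6). It can also be written as $(\sqrt2/\Omega)\arcsin(s)/s$, where $s=W/(\sqrt2\,\Omega)\in[1/\sqrt2,1)$. Since $\arcsin(s)/s$ is increasing, $\pi/(2\Omega)\le t\le\pi/(\sqrt2\,\Omega)$. This proves Eq. (9).

Set $G_k(\theta)=e^{-i\theta P_k/2}$, $d_i=\chi_i/2$ and $\varphi_i=\arcsin(d_i/\Omega)$. In each pulse the Hamiltonian splits into two commuting parts. By Eq. (S4), the three propagators are

$$
\begin{aligned}
U_1&=G_5(d_1t_a)\,G_2(\varphi_2)G_3(\pi/2)G_2(\varphi_2),\\
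U_2&=u\;G_5(\varphi_1)G_4(\pi/2)G_5(\varphi_1),\\
U_3&=G_5(d_1t_a)\,G_2(\varphi_2)G_3(-\pi/2)G_2(\varphi_2),
\end{aligned}
$$

where $u=e^{-it_b(h_2P_1+d_2P_2)/2}$. The operator $P_5$ commutes with $P_1,P_2,P_3$, and $P_4$ commutes with $P_1,P_2$. Thus

$$
U_3U_2U_1=\tilde D\,G_3(-\pi/2)\,w\,G_4(\pi/2)\,G_3(\pi/2)\,\tilde D, \tag{S5}
$$

with $\tilde D=G_2(\varphi_2)G_5(\varphi_1+d_1t_a)$ and $w=G_2(\varphi_2)\,u\,G_2(\varphi_2)$.

Write $C=\cos(Kt_b/2)$ and $S=\sin(Kt_b/2)$, where $K^2=h_2^2+d_2^2$. Multiplying out gives

$$
w=C\cos\varphi_2-\frac{Sd_2}{K}\sin\varphi_2-i\frac{Sh_2}{K}P_1-i\frac{d_2}{\Omega}\left(C+\frac SK\sqrt{\Omega^2-d_2^2}\right)P_2 . \tag{S6}
$$

The last term vanishes when Eq. (7) holds. On $[\pi/t_b,2\pi/t_b)$, the function $K\cot(Kt_b/2)$ decreases strictly from 0 to $-\infty$, so the root exists and is unique. Moreover, $K\ge\pi/t_b\ge\sqrt2\,\Omega>|d_2|$, so $h_2$ is real.

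We now have $w=e^{-i\vartheta X_2/2}$, with $\vartheta$ read off from Eq. (S6). This operator commutes with $P_3$ and $P_4$. Finally,

$$
G_3(-\pi/2)P_4G_3(\pi/2)=iP_3P_4=-X_1X_2\tau_z ,
$$

so Eq. (S5) becomes $\tilde D\,e^{i\pi X_1X_2\tau_z/4}e^{-i\vartheta X_2/2}\tilde D$. This commutes with $\tau_z$, and setting $\tau_z=1$ gives Eq. (8).

The construction also holds for time-symmetric pulses with sufficiently short edges. In the representation $A=\sigma_x$, $B=\sigma_z$, the propagator of such a pulse is a symmetric matrix. It therefore has the form $r_0-ir_AA-ir_BB$ with real coefficients. It factorizes as in Eq. (S4), for some $\varphi$, whenever $r_A=1/\sqrt2$. Three conditions remain: $r_A=1/\sqrt2$ for the outer pulses, the same for the middle pulse, and a vanishing $P_2$ coefficient in $w$. For square pulses, the residuals change sign as $t_a$, $t_b$ and $h_2$ pass through their respective values. (The third residual vanishes identically if $\chi_2=0$.) By continuity, the conditions can be solved in that order for short edges.

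## Bounds on the unheralded error

**Coupler noise.** We work in the interaction picture of $U(t)$, with initial state $\rho_0=|\psi\rangle\langle\psi|\otimes|0\rangle\langle0|_c$. The ideal gate returns the coupler to 0, so

$$
\varepsilon=\operatorname{Tr}\Pi\rho(T),\qquad\Pi=(1-|\psi\rangle\langle\psi|)\otimes|0\rangle\langle0|_c .
$$

Let $\mathcal L(t)$ be the dissipator. Iterating the master equation gives the exact relation

$$
\rho(T)=\rho_0+\int_0^T\!dt\,\mathcal L(t)\rho_0+\int_0^T\!dt\int_0^t\!ds\,\mathcal L(t)\mathcal L(s)\rho(s). \tag{S7}
$$

For Hermitian $\sigma$, $\|\mathcal L\sigma\|_1\le2\|\sum_\mu L_\mu^\dagger L_\mu\|\,\|\sigma\|_1$. The last term of Eq. (S7) thus has trace norm at most $2\lambda^2$. It is Hermitian and traceless, so it contributes at most $\lambda^2$ to $\varepsilon$. The same estimate gives $\|\rho(T)-\rho_0\|_1\le2\lambda$, which bounds the erasure probability by $\lambda$.

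Since $\Pi\rho_0=0$, only the jump part of the first-order term contributes. Its contribution is

$$
\varepsilon^{(1)}=\sum_\mu\int_0^T\left(\langle M_\mu^\dagger M_\mu\rangle_\psi-|\langle M_\mu\rangle_\psi|^2\right)dt,\qquad M_\mu={}_c\langle0|U^\dagger L_\mu U|0\rangle_c . \tag{S8}
$$

The ideal evolution keeps the coupler in levels 0 and 2, so only that block of $L_\mu$ enters $M_\mu$. The block is diagonal by assumption, and is therefore a combination of 1 and $\tau_z$. By Eq. (4), each $M_\mu$ is a multiple of the identity. Hence $\varepsilon^{(1)}=0$, which proves Eq. (5).

For a frequency error $\delta(t)\tau_z/2$, put $\eta=\frac12\int|\delta|\,dt$. Projected on $|0\rangle_c$, the interaction-picture propagator is a multiple of the identity through first order, again by Eq. (4). The remainder has norm at most $\eta^2/2$, so $\varepsilon\le\eta^4/4$.

**Data-qubit noise.** Equation (S8) holds for any jump operators and any gate that returns the coupler to 0. Its Haar average over two-qubit inputs is

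$$
\bar\varepsilon=\sum_\mu\int_0^T\left(\tfrac15\operatorname{Tr}M_\mu^\dagger M_\mu-\tfrac1{20}|\operatorname{Tr}M_\mu|^2\right)dt . \tag{S9}
$$

We take the jump operators $\sqrt{\Gamma_i}\,(X_i+iY_i)/2$ and $\sqrt{\kappa_i/2}\,Z_i$. The ideal states lie in the range of the projector $(1+\sum_kv_k\gamma_k)/2$, where $v_k=R_{k4}$. For a Pauli operator $L=P$, this gives $\operatorname{Tr}M^\dagger M=4f_P$, where $f_P\le1$ is the sum of $v_k^2$ over those $\gamma_k$ that commute with $P$. Thus

$$
\bar\varepsilon\le\frac25\sum_i\int_0^T\left[\Gamma_i\frac{f_{X_i}+f_{Y_i}}2+\kappa_if_{Z_i}\right]dt .
$$

For the three pulses, Eq. (S3) gives $v_5=v_6=v_7=0$ throughout, so $f_{Y_1}=f_{Z_1}=z^2$. During the first pulse, with $W^2=\Omega^2+d_2^2$,

$$
z(t)=1-\frac{\sin^2(Wt/2)}{\sin^2(Wt_a/2)} . \tag{S10}
$$

The function $z$ vanishes during the second pulse and retraces Eq. (S10) during the third. The mean times in Table I are $\int\frac12(1-z)\,dt$.

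At fixed $t/t_a$, the ratio in Eq. (S10) increases with $Wt_a\in[\pi/2,\pi)$, because $x\cot x$ is decreasing. Hence $0\le z\le\cos(\pi t/2t_a)$ during the first pulse, and $\int_0^Tz^2dt\le t_a$. We obtain the bound used in Table I,

$$
\bar\varepsilon\le\tfrac25\left[\tfrac12\Gamma_1(T+t_a)+\kappa_1t_a+(\Gamma_2+\kappa_2)T\right]. \tag{S11}
$$

## Operation without blue tones

A strong carrier drive can replace a blue sideband [14]. Apply only the red tones, at rates $2\Omega_i$, and set $h_1=h_2=h$ with $\Omega\ll h\ll|\alpha_i|$. Let each of the three pulses last $\pi/2\Omega$. In the frame of the carrier drives, the Hamiltonian is

$$
H'=H_0+\sum_ie^{ihX_it}B_i,\qquad H_0=\tfrac12(\Omega_1P_3+\Omega_2P_4),
$$

where $B_1=\frac12(\Omega_1Y_1\tau_y+d_1P_5)$ and $B_2=\frac12(-\Omega_2Y_2\tau_x+d_2P_2)$. The time integral $I(t)$ of the oscillating part has norm $O(\Omega/h)$. Integrating Duhamel's formula by parts bounds the difference between the propagators of $H'$ and $H_0$ by

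$$
\max_t\|I(t)\|\left[1+\int_0^T(\|H_0\|+\|H'\|)\,dt\right]=O(\Omega/h).
$$

The Hamiltonian $H_0$ generates $e^{i\pi X_1X_2\tau_z/4}$ and satisfies Eq. (4). Both properties therefore hold for $H'$ up to $O(\Omega/h)$.

## Comparison with the CAS and TIP gates

States are written in the order Q₁, Q₂, Q$_c$.

**CAS gate.** The pulse drives one full cycle of $|010\rangle\leftrightarrow|101\rangle$ [4]. Coupler relaxation produces $|100\rangle$, which is not driven and raises no flag. Up to a phase, $M=\sqrt{\Gamma_c}\sin(\pi t/T)\,|10\rangle\langle01|$. Equation (S9) then gives $\bar\varepsilon=\Gamma_cT/10$.

**TIP gate.** In the model of Ref. [5], the inputs $|k00\rangle$, with $k=0,1$, are not driven. The inputs $|k10\rangle$ evolve under

$$
H^{(k)}=[\delta(t)+k\chi]\,|k02\rangle\langle k02|+\tfrac12\left[\Omega(t)|k02\rangle\langle k10|+\text{h.c.}\right],
$$

where we allow arbitrary $\delta(t)$ and complex $\Omega(t)$. Let $\psi_k$ be the two-component solutions, $p_k$ their populations of $|2\rangle_c$, and $O=\langle\psi_0|\psi_1\rangle$. A CZ gate takes $O$ from 1 to $-1$.

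In the interaction picture of $H^{(0)}$, the unit vector $\psi_1$ moves with speed at most $|\chi|$ and must reach its antipode. Hence $T\ge\pi/|\chi|$.

Let $\bar p=(p_0+p_1)/4$. Then $|\dot O|\le|\chi|\sqrt{p_0p_1}\le2|\chi|\bar p$, so $\int\bar p\,dt\ge1/|\chi|$. Take the dephasing operator $\sqrt{\kappa_c/2}\,(n_c-1)$, where $n_c$ is the coupler level number. Equation (S9) and the Cauchy–Schwarz inequality give

$$
\bar\varepsilon=\frac{8\kappa_c}5\int_0^T\left(\frac{p_0^2+p_1^2}4-\bar p^2\right)dt\ \ge\ \frac{8\kappa_c}5\int_0^T\bar p^2\,dt\ \ge\ \frac{8\kappa_c}{5\chi^2T}. \tag{S12}
$$

This proves Eq. (10).

For the square pulse, $p_0=p_1=p=\frac34\sin^2(\chi t/2)$ and $|O|^2=1-\frac43p^2$. Equation (S12) gives $\bar\varepsilon=27\kappa_cT/320$. For data-qubit noise, the integrand of Eq. (S9) is

$$
\tfrac25\left[\tfrac12\Gamma_1(1+|O|^2)+\kappa_1+\Gamma_2(1-p)+\kappa_2(1-p)^2\right],
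$$

which integrates to

$$
\bar\varepsilon=\tfrac25T\left(\tfrac{55}{64}\Gamma_1+\kappa_1+\tfrac58\Gamma_2+\tfrac{59}{128}\kappa_2\right).
$$

These are the TIP entries of Table I, with $\Gamma_i^{-1}=100$ μs and $\kappa_i^{-1}=200$ μs. The PSB entries use the same jump operators on coupler levels 0, 1 and 2. For these, $\lambda=(\Gamma_{2\to1}+\kappa_c/2)T$.

**Two-level mediators.** Suppose that all three transmons are two-level systems, that the only interactions are pairwise between a data qubit and the coupler, and that arbitrary local drives are allowed. This includes the idealized dispersive mechanism of Ref. [6]. We show that a gate with $\bar\varepsilon=0$ for both coupler relaxation and coupler dephasing cannot entangle.

By Eq. (S9), $M$ must be a multiple of the identity at all times for $\sigma_-$ and $\sigma_z$. By linearity and adjoints, the same holds for every coupler operator. The coupler's reduced state is therefore independent of the input. Let its eigenvalues be $q_j$ and its eigenvectors $|e_j\rangle$. The $4\times4$ matrices $J_j={}_c\langle e_j|U|0\rangle_c$ then satisfy $J_j^\dagger J_k=q_j\delta_{jk}\mathbb 1$.

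If both eigenvalues were positive, both matrices would be invertible, contradicting $J_0^\dagger J_1=0$. The coupler thus stays in a pure state $|e(t)\rangle$ that is independent of the data. Up to a global phase, the data evolve under $\langle e(t)|H|e(t)\rangle$. This is a sum of single-qubit terms, so it generates no entanglement.
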